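\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\bar w}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[Isolated singularities of cooperative critical systems]{Removable singularities and asymptotics for cooperative critical elliptic systems in a punctured ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isolated singularity of a positive solution to a weakly coupled critical elliptic system is removable if and only if the Pohozaev invariant vanishes, in every dimension $N\ge3$ and for all positive coefficients. This settles the cases left open by Chen, Yang and Yu. The criterion extends to cooperative homogeneous potentials with any number of components, and for $N\ge4$ it can fail under arbitrarily weak repulsive coupling. We also find the exact range of the coupling constant in which all singular solutions are asymptotic to synchronized Fowler solutions. Outside this range we prove, for $N\le6$, that every singular solution is asymptotic to an exact radial solution.
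\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behavior near the origin of solutions to the weakly coupled critical system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=\mu_1u^{2p-1}+\beta u^{p-1}v^{p}\\
-\Delta v=\mu_2v^{2p-1}+\beta v^{p-1}u^{p}
\end{cases}
\text{in }B_2\setminus\{0\},\qquad 0<u,v\in C^2(B_2\setminus\{0\}).
\end{equation}
Here $N\ge3$, $B_r=\{x\in\R^N:|x|<r\}$, and $\mu_1,\mu_2,\beta>0$ unless stated otherwise. We write
\[
p:=\frac{2^*}{2}=\frac N{N-2},\qquad q:=2p-1,\qquad \delta:=\frac{N-2}2 .
\]
Systems of this type come from coupled Schr\"odinger equations; see for instance \cite{LW}. The singularity is \emph{removable} if the solution extends to a $C^2$ function in $B_2$.

System \eqref{sys} has the form $-\Delta\bu=\nabla F(\bu)$, where $\bu=(u,v)$ and
\begin{equation}\label{F2}
F(z)=\frac1{2p}\big(\mu_1z_1^{2p}+2\beta z_1^pz_2^p+\mu_2z_2^{2p}\big).
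\end{equation}
For any potential $F$ that is homogeneous of degree $2p$, the \emph{Pohozaev invariant}
\begin{equation}\label{poh}
D(\bu):=\int_{\partial B_r}\Big(\delta\,\bu\cdot\partial_\nu\bu-\frac r2|\nabla\bu|^2+r|\partial_\nu\bu|^2+rF(\bu)\Big)
\end{equation}
does not depend on $r$.

The model for our results is the theorem of Caffarelli, Gidas and Spruck on the scalar equation; see also \cite{Li,KMPS}. A \emph{Fowler solution} is a function $W(x)=|x|^{-\delta}\psi(-\log|x|)$, where $\psi$ is a positive periodic, possibly constant, solution of $\psi''=\delta^2\psi-\psi^q$.

\begin{Theorem}[\cite{CGS}]\label{thmA}
Let $u>0$ solve $-\Delta u=u^q$ in $B_2\setminus\{0\}$.
\begin{itemize}
\item[(1)] $D(u)\le0$, with equality if and only if the singularity is removable.
\item[(2)] If $D(u)<0$, then $u=W(1+o(1))$ as $x\to0$ for some Fowler solution $W$.
\end{itemize}
\end{Theorem}

The system $-\Delta\bu=|\bu|^{q-1}\bu$ was treated by Caju, do \'O and Santos \cite{COS} and by Ghergu, Kim and Shahgholian \cite{GKS}. Its rotational symmetry supplies additional conservation laws, which \eqref{sys} generally lacks. Chen and Lin \cite{CL} proved the analogue of part (1) for solutions of \eqref{sys} defined in all of $\R^N\setminus\{0\}$, where singular solutions are radial. The problem in a punctured ball was taken up by Chen, Yang and Yu.

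\begin{Theorem}[{\cite[Theorems 1.1 and 1.6]{CYY}}]\label{thmB}
Every solution of \eqref{sys} satisfies $D(u,v)\le0$. If $D(u,v)=0$, then the singularity is removable provided that $N\ge5$, or that $N=4$ and either $\beta>\min\{\mu_1,\mu_2\}$ or $\beta=\mu_1=\mu_2$.
\end{Theorem}

The case $N=3$ is posed as an open problem in \cite{CYY}, and the weak coupling range for $N=4$ is not covered there. Our main result removes all the restrictions.

\begin{theorem}\label{th1}
Let $N\ge3$ and $\mu_1,\mu_2,\beta>0$, and let $(u,v)$ solve \eqref{sys}. Then the singularity is removable if and only if $D(u,v)=0$.
\end{theorem}

Neither the number of components nor the form \eqref{F2} matters. Let $m\ge1$, write $f_i=\partial_iF$ and $F_{ij}=\partial_i\partial_jF$, and let $e_1,\dots,e_m$ be the standard basis of $\R^m$. Assume:
\begin{itemize}
\item[(F)] $F\in C^1([0,\infty)^m)\cap C^2((0,\infty)^m)$ is homogeneous of degree $2p$, and $F_{ij}\ge0$ and $f_i(e_i)>0$ for all $i,j$.
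\end{itemize}
We consider
\begin{equation}\label{gen}
-\Delta u_i=f_i(\bu)\ \text{ in }B_2\setminus\{0\},\qquad 0<u_i\in C^2(B_2\setminus\{0\}),\qquad 1\le i\le m .
\end{equation}
Condition (F) holds for $|z|^{2p}$. It also holds for $\sum_{i,j}\beta_{ij}z_i^pz_j^p$ whenever $\beta_{ij}\ge0$ and $\beta_{ii}>0$, and it is preserved by adding positive multiples of monomials of degree $2p$ with exponents in $\{0\}\cup[1,\infty)$. A bar denotes the spherical average.

\begin{theorem}\label{th2}
Let $N\ge3$, assume {\rm(F)}, and let $\bu$ solve \eqref{gen}. Then
\begin{itemize}
\item[(1)] $u_i(x)\le C|x|^{-\delta}$ and $u_i(x)=\bar u_i(|x|)(1+O(|x|))$ near $0$, for each $i$;
\item[(2)] $D(\bu)\le0$, with equality if and only if the singularity is removable;
\item[(3)] if $D(\bu)<0$, then $|\bu(x)|\ge c|x|^{-\delta}$ near $0$.
\end{itemize}
\end{theorem}

Thus the criterion holds for \eqref{sys} whenever $\beta\ge0$. For $N\ge4$ this sign condition cannot be relaxed.

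\begin{theorem}\label{th3}
Let $N\ge4$, $\mu_1=\mu_2=\mu>0$ and $-\mu<\beta<0$. Then \eqref{sys} has a radial solution in $\R^N\setminus\{0\}$ such that $D(u,v)=0$ and $c|x|^{-\delta}\le u,v\le C|x|^{-\delta}$.
\end{theorem}

We turn to part (2) of Theorem \ref{thmA}, which has no counterpart in \cite{CYY}. We call a solution of \eqref{sys} \emph{asymptotically synchronized} if
\[
|x|^\delta\big(|u-kW|+|v-lW|\big)\to0\quad\text{as }x\to0,
\]
where $W$ is a Fowler solution, $k,l\ge0$ are not both zero, and $\nabla F(k,l)=(k,l)$. With $\mu_-=\min\{\mu_1,\mu_2\}$ and $\mu_+=\max\{\mu_1,\mu_2\}$, define
\[
\beta_*:=\sup_{r>1}\frac{\mu_-r^{p-1}-\mu_+r^{1-p}}{r-r^{-1}} .
\]
Then $\beta_*=\infty$ for $N=3$, and $\beta_*=\mu_-$ for $N=4$. For $N\ge5$ we have $0<\beta_*\le\frac{2\mu_-}{N-2}$, with equality when $\mu_1=\mu_2$.

\begin{theorem}\label{th4}
Let $N\ge3$ and $\mu_1,\mu_2,\beta>0$.
\begin{itemize}
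\item[(1)] If $\beta\ge\beta_*$, then every solution of \eqref{sys} with $D(u,v)<0$ is asymptotically synchronized. For $N\ge5$, moreover, $k,l>0$.
\item[(2)] If $\beta<\beta_*$, then there is a radial solution in $\R^N\setminus\{0\}$, with $c|x|^{-\delta}\le u,v\le C|x|^{-\delta}$, that is not asymptotically synchronized.
\end{itemize}
\end{theorem}

Chen and Lin \cite{CL} asked whether $u/v$ must be constant for solutions in $\R^N\setminus\{0\}$ with both components singular. For $N=4$, Chen, Wei and Yang \cite{CWY} recently proved that it must when $\beta\ge\mu_-$. For $\beta<\mu_-$, under further hypotheses, they constructed non-synchronized periodic, quasiperiodic and semi-Delaunay solutions. Theorem \ref{th4}(2) and Remark \ref{rem} show that in every dimension the answer is affirmative exactly when $\beta\ge\beta_*$.

Below $\beta_*$, the Fowler solutions must therefore be replaced by a larger class.

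\begin{theorem}\label{th5}
Let $3\le N\le6$ and $0<\beta<\beta_*$, and let $(u,v)$ solve \eqref{sys} with $D(u,v)<0$. Then the system has a positive radial solution $(u_0,v_0)$ in some punctured ball $B_{r_0}\setminus\{0\}$ such that
\[
u=u_0(1+O(|x|)),\qquad v=v_0(1+O(|x|))\qquad\text{as }x\to0 .
\]
\end{theorem}

For $N=3$ this covers every $\beta>0$. We do not claim that $(u_0,v_0)$ extends to a positive solution in $\R^N\setminus\{0\}$, and we leave open whether Theorem \ref{th5} holds for $N\ge7$.

The proof of Theorem \ref{thmB} examines the deep minima of the rescaled solution and depends on $p\le2$. Our proof of Theorem \ref{th2} makes no distinction between dimensions. We write the invariant as a sum of terms $P_i$ and attach a function $\sigma_i$ of $t=-\log|x|$ to each component. Up to small errors, $P_i$ is a negative multiple of $\sigma_i'$, and the exchange between $P_i$ and $P_j$ has the sign of $\sigma_j-\sigma_i$. So the invariant behaves like a current in a network with potential $\sigma$, and its sign can be read off on a suitable level set of $\sigma$. The idea of following an energy for each component is due to Chen and Lin \cite{CL}, who use a different splitting. For radial solutions, $e^{2\sigma_i}$ is the quotient of the Jacobi fields generated by translations and by special conformal maps, which are familiar from \cite{KMPS,MP}.

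Section 2 contains the asymptotic symmetry, in a refined form. Theorems \ref{th1} and \ref{th2} are proved in Section 3, Theorems \ref{th4} and \ref{th5} in Section 4, and Theorem \ref{th3} in Section 5. The letters $c,C$ stand for positive constants that may depend on the solution and may change from line to line.

\section{Asymptotic symmetry}

In Sections 2 and 3, $F$ satisfies (F) and $\bu$ solves \eqref{gen}. Each $f_i$ is homogeneous of degree $q$ and nondecreasing in every variable. Hence
\begin{equation}\label{euler}
cz_i^q\le f_i(z)\le C|z|^q,\qquad\sum_iz_if_i=2pF,\qquad\sum_jF_{ij}z_j=qf_i,
\end{equation}
and $z\le\kappa\hat z$ componentwise implies $f_i(z)\le\kappa^qf_i(\hat z)$.

A nonnegative superharmonic function in a punctured ball is bounded below by its minimum on the outer sphere. In particular $u_i\ge c_0>0$ in $\overline{B_1}\setminus\{0\}$.

The next two lemmas use the method of moving spheres \cite{LZhu,LZ}, in the way it is applied to isolated singularities in \cite{CJSX,GKS}. The Kelvin transform
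\[
\bu^{x,\lambda}(y):=\Big(\frac\lambda{|y-x|}\Big)^{N-2}\bu\Big(x+\frac{\lambda^2(y-x)}{|y-x|^2}\Big)
\]
solves the same system as $\bu$.

\begin{lemma}\label{ms}
Let $0<\Lambda\le|x|\le\frac14$. Suppose that $u_i^{x,\lambda}<u_i$ on $\partial B_1$ for all $i$ and all $\lambda\in(0,\Lambda)$. Then, for all $i$,
\begin{equation}\label{msi}
(y-x)\cdot\nabla u_i(y)+\delta u_i(y)\ge0\qquad\text{for }|y-x|<\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega_\lambda=B_1\setminus(\overline{B_\lambda(x)}\cup\{0\})$. We show that for every $\lambda<\Lambda$,
\begin{equation}\label{msj}
u_i^{x,\lambda}\le u_i\quad\text{in }\Omega_\lambda,\qquad 1\le i\le m.
\end{equation}
Differentiating \eqref{msj} in the normal direction on $\partial B_\lambda(x)$ then gives \eqref{msi}.

Choose $\rho\in(0,\Lambda)$ such that $s^\delta u_i(x+s\theta)$ increases in $s\in(0,\rho]$ for all $i$ and all unit vectors $\theta$. This gives \eqref{msj} for $\lambda<|y-x|\le\rho$. For $|y-x|\ge\rho$ and small $\lambda$ we have $u_i^{x,\lambda}\le C\lambda^{N-2}\le c_0$. So \eqref{msj} holds for small $\lambda$.

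Let $(0,\bar\lambda)\subset(0,\Lambda)$ be the largest such interval on which \eqref{msj} holds, and suppose $\bar\lambda<\Lambda$. By the monotonicity of $f_i$, the function $d_i=u_i-u_i^{x,\bar\lambda}\ge0$ is superharmonic in $\Omega_{\bar\lambda}$. It is positive on $\partial B_1$. Therefore $d_i>0$ in $\Omega_{\bar\lambda}$ and $\liminf_{y\to0}d_i>0$. By the Hopf lemma, its derivative in the direction $y-x$ is positive on $\partial B_{\bar\lambda}(x)$. Now $u_i^{x,\lambda}$ depends continuously on $\lambda$ in $C^1$, and equals $u_i$ on $\partial B_\lambda(x)$. Hence \eqref{msj} persists for $\lambda$ slightly larger than $\bar\lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{upper}
We have $|\bu(x)|\le C|x|^{-\delta}$ for $0<|x|\le1$.
\end{lemma}

\begin{proof}
Suppose that $x_k\to0$ and $|x_k|^\delta|\bu(x_k)|\to\infty$. Let $\xi_k$ maximize $(\frac12|x_k|-|x-x_k|)^\delta|\bu(x)|$ over $|x-x_k|\le\frac12|x_k|$, and put
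\[
2d_k=\tfrac12|x_k|-|\xi_k-x_k|,\qquad M_k=|\bu(\xi_k)|,\qquad\ell_k=M_k^{-1/\delta}.
\]
Then $M_k\to\infty$, $d_k/\ell_k\to\infty$, and $|\bu|\le2^\delta M_k$ in $B_{d_k}(\xi_k)$. Along a subsequence, $M_k^{-1}\bu(\xi_k+\ell_k\,\cdot)$ converges in $C^1_{\rm loc}(\R^N)$ to a nonnegative solution $U$ with $|U(0)|=1$.

Fix $\zeta\in\R^N$ and $R>0$, and take $x=\xi_k+\ell_k\zeta$ and $\Lambda=R\ell_k$. For large $k$ and $\lambda<\Lambda$, we have on $\partial B_1$
\[
u_i^{x,\lambda}\le C(R\ell_k)^{N-2}M_k=CR^{N-2}M_k^{-1}<c_0 .
\]
Lemma \ref{ms} gives in the limit $(y-\zeta)\cdot\nabla U_i(y)+\delta U_i(y)\ge0$ for $|y-\zeta|<R$. Since $\zeta$ and $R$ are arbitrary, $U$ is constant. Then $\nabla F(U)=0$, which contradicts \eqref{euler}.
\end{proof}

Let $\Sp$ be the unit sphere of $\R^N$, and let $\langle\cdot\rangle$ denote the mean over $\Sp$. Define
\[
w_i(t,\theta):=e^{-\delta t}u_i(e^{-t}\theta),\qquad\bw_i:=\langle w_i\rangle,\qquad g_i:=\langle f_i(w)\rangle .
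\]
The functions $w_i$ are bounded for $t\ge0$, and
\begin{equation}\label{cyl}
\partial_t^2w_i+\Delta_\theta w_i-\delta^2w_i+f_i(w)=0,\qquad\bw_i''=\delta^2\bw_i-g_i .
\end{equation}
We also set $a_i:=\delta\bw_i+\bw_i'$ and $b_i:=\delta\bw_i-\bw_i'$. Then
\begin{equation}\label{ab}
a_i+b_i=2\delta\bw_i,\qquad a_i'=\delta a_i-g_i,\qquad b_i'=-\delta b_i+g_i .
\end{equation}

\begin{lemma}\label{est}
The following hold for all $i$ and all large $t$.
\begin{itemize}
\item[(i)] $|\partial_tw_i|\le2\delta w_i$ and $w_i=\bw_i(1+O(e^{-t}))$. Both $f_i(w)$ and $g_i$ equal $f_i(\bw)(1+O(e^{-t}))$.
\item[(ii)] $a_i,b_i\ge cg_i>0$, $\ \bw_ig_i\le Ca_ib_i$ and $b_i\ge ce^{-\delta t}$. The logarithmic derivatives of $\bw_i,g_i,a_i,b_i$ are bounded.
\item[(iii)] $|w_i-\bw_i|+|\partial_t(w_i-\bw_i)|+|\nabla_\theta w_i|\le Ce^{-t}b_i(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{upper}, $u_i^{x,\lambda}\le C|x|^{N-2-\delta}$ on $\partial B_1$ whenever $\lambda<|x|\le\frac14$. So there is $\e_0>0$ such that Lemma \ref{ms} applies with $\Lambda=|x|$ for $0<|x|\le\e_0$. By continuity, \eqref{msi} then holds for $|y-x|\le|x|$, $y\ne0$.

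Let $y=r\theta$ with $r=e^{-t}\le\e_0/2$. The choice $x=\frac12y+\xi$, with $\xi\perp y$ and $|\xi|=\e_0/2$, gives $\xi\cdot\nabla u_i\le\delta u_i+\frac r2\partial_ru_i$. The choice $x=\e_0\theta$ gives $(\e_0-r)\partial_ru_i\le\delta u_i$. In terms of $w_i$, these imply
\begin{equation}\label{grad}
\e_0|\nabla_\theta w_i|\le e^{-t}(\delta w_i-\partial_tw_i),\qquad-2\delta w_i\le\partial_tw_i\le\delta w_i .
\end{equation}
In particular $|\nabla_\theta\log w_i|\le Ce^{-t}$, and (i) follows.

By \eqref{euler} and (i), $|\partial_tf_i(w)|\le2\delta qf_i(w)$, so $|g_i'|\le Cg_i$. The function $a_i$ is bounded, and $b_i\ge0$ for $t\ge T_0:=\log(2/\e_0)$. Hence \eqref{ab} yields
\begin{equation}\label{rep}
a_i(t)=\int_t^\infty e^{-\delta(s-t)}g_i(s)\,ds,\qquad b_i(t)\ge\int_{T_0}^te^{-\delta(t-s)}g_i(s)\,ds .
\end{equation}
Thus $a_i,b_i\ge cg_i$ for $t\ge T_0+1$. The rest of (ii) follows from \eqref{ab}.

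Finally let $\tilde w=w_i-\bw_i$. Integrating \eqref{grad} over $\Sp$ and using the Poincar\'e inequality, we get $\|\tilde w(t,\cdot)\|_{L^1(\Sp)}\le Ce^{-t}b_i(t)$. By (i) and (ii),
\[
\partial_t^2\tilde w+\Delta_\theta\tilde w-\delta^2\tilde w=g_i-f_i(w)=O(e^{-t}b_i).
\]
Since $b_i(s)\le Cb_i(t)$ for $|s-t|\le1$, the interior $C^1$ estimate on $(t-1,t+1)\times\Sp$ gives (iii).
\end{proof}

The point of (iii) is that the nonradial part of $w_i$ is controlled by $b_i$ alone. This quantity may be much smaller than $\bw_i$ and than the other components. We close the section with a standard fact; compare \cite{CGS,CYY}.

\begin{lemma}\label{small}
If $\bw(t)\to0$ as $t\to\infty$, then the singularity is removable.
\end{lemma}

\begin{proof}
Fix $\gamma\in(\delta/q,\delta)$. The function $Y=\sum_i\bw_i$ satisfies $Y''\ge\gamma^2Y$ for large $t$, so $Y\le Ce^{-\gamma t}$. Then $g_i\le Ce^{-q\gamma t}$ with $q\gamma>\delta$. By \eqref{ab} and \eqref{rep}, $a_i+b_i\le Ce^{-\delta t}$. Hence $\bu$ is bounded near $0$, and elliptic regularity applies.
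\end{proof}

\section{Removable singularity}

Put $\cD:=D(\bu)/|\Sp|$ and
\[
P_i(t):=\Big\langle\frac12\big((\partial_tw_i)^2-|\nabla_\theta w_i|^2-\delta^2w_i^2\big)+\frac1{2p}w_if_i(w)\Big\rangle .
\]
Rewriting \eqref{poh} in the variables $(t,\theta)$ and using \eqref{euler}, we get
\begin{equation}\label{sum}
\sum_iP_i(t)=\cD .
\end{equation}
For large $t$ we define
\[
\sigma_i(t):=t+\frac12\log\frac{a_i(t)}{b_i(t)},\qquad Q_{ij}(t):=\frac1{2p}\big\langle F_{ij}(w)(w_i\partial_tw_j-w_j\partial_tw_i)\big\rangle=-Q_{ji}(t).
\]

\begin{lemma}\label{flux}
There is $T_1$ such that for $t\ge T_1$ and all $i,j$,
\begin{gather}
|\sigma_i'|+|\sigma_i''|\le C,\qquad\sigma_i\le Nt,\label{s1}\\
P_i=-\frac1Na_ib_i\sigma_i'+O(e^{-2t}b_i^2)=-\frac1Na_ib_i\big(\sigma_i'+O(e^{-2\sigma_i})\big),\label{s2}\\
P_i'=\sum_jQ_{ij},\qquad|Q_{ij}|\le C\min\{a_ib_i,a_jb_j\}.\label{s3}
\end{gather}
Moreover $\partial_tw_i<\delta w_i$, and uniformly in $\theta$,
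\begin{equation}\label{s4}
R_i(t,\theta):=e^{2t}\,\frac{\delta w_i+\partial_tw_i}{\delta w_i-\partial_tw_i}=e^{2\sigma_i}(1+O(e^{-t}))+O(e^t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ab},
\[
\sigma_i'=\frac N2-\delta\,\frac{\bw_ig_i}{a_ib_i}.
\]
Lemma \ref{est}(ii) shows that the last quotient and its derivative are bounded. It also gives $e^{2\sigma_i}\le Ce^{(2+\delta)t}$. This proves \eqref{s1}.

In the definition of $P_i$, write $w_i=\bw_i+(w_i-\bw_i)$ and $f_i(w)=g_i+(f_i(w)-g_i)$. The mixed terms have mean zero. By Lemma \ref{est}, the terms that are quadratic in the differences are $O(e^{-2t}b_i^2)$. The remaining terms add up to
\[
-\frac12a_ib_i+\frac1{2p}\bw_ig_i=-\frac1Na_ib_i\sigma_i',
\]
because $N/(2p)=\delta$. Since $e^{-2t}b_i^2=a_ib_ie^{-2\sigma_i}$, we obtain \eqref{s2}.

Using \eqref{cyl} and integrating by parts on $\Sp$, we find
\[
P_i'=\Big\langle-f_i\,\partial_tw_i+\frac1{2p}\partial_t(w_if_i)\Big\rangle=\frac1{2p}\Big\langle-qf_i\,\partial_tw_i+\sum_jF_{ij}w_i\partial_tw_j\Big\rangle .
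\]
This equals $\sum_jQ_{ij}$ by \eqref{euler}. Also,
\[
|Q_{ij}|\le C\langle F_{ij}w_iw_j\rangle\le C\langle w_if_i(w)\rangle\le Ca_ib_i,
\]
and $Q_{ij}$ is antisymmetric. This proves \eqref{s3}.

Finally, Lemma \ref{est}(iii) gives $\delta w_i+\partial_tw_i=a_i+O(e^{-t}b_i)$ and $\delta w_i-\partial_tw_i=b_i(1+O(e^{-t}))$. These imply \eqref{s4}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
If $\bw(t)\not\to0$ as $t\to\infty$, then $\cD<0$.
\end{lemma}

\begin{proof}
After relabelling, there are arbitrarily large $\tau$ with $\bw_1(\tau)\ge c$. For these $\tau$, \eqref{euler} and Lemma \ref{est} give $c\le a_1(\tau),b_1(\tau)\le C$. Hence $\sigma_1(\tau)\ge\tau-C_0$ for some constant $C_0$. Below, $\tau$ is sufficiently large and all constants are independent of it. Put
\[
\eta:=\tau^{-2},\qquad\e:=\tau^{-5}.
\]

\smallskip
\noindent{\bf Step 1.} There is a level $s\in[\tau-C_0-2,\tau-C_0-1]$ such that, for every $i$,
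\begin{equation}\label{good}
t\in[T_1,2\tau]\ \text{ and }\ |\sigma_i(t)-s|\le\e\quad\Longrightarrow\quad|\sigma_i'(t)|\ge\eta .
\end{equation}

Divide $[T_1,2\tau]$ into at most $2\tau/\eta$ intervals of length at most $\eta$. If $|\sigma_i'|<\eta$ somewhere in such an interval $I$, then $|\sigma_i'|\le C\eta$ throughout $I$, by \eqref{s1}. The $\e$-neighborhood of $\sigma_i(I)$ then has length at most $C\eta^2+2\e\le C\eta^2$. So the levels that violate \eqref{good} have total measure at most $C\tau\eta<1$, and $s$ exists.

We fix this $s$ and let $T:=\frac32s$, so that $\tau\le T\le2\tau$.

\smallskip
\noindent{\bf Step 2.} If $t\in[T_1,T]$, $\sigma_i(t)\ge s+\e$ and $\sigma_j(t)\le s-\e$, then $Q_{ij}(t)\le0$.

By \eqref{s1} we have $t\ge s/N$. Since also $t\le\frac32s$, \eqref{s4} gives, for all $\theta$,
\begin{align*}
e^{-2s}R_i&\ge e^{2\e}(1-Ce^{-s/N})-Ce^{-s/2}>1,\\
e^{-2s}R_j&\le e^{-2\e}(1+Ce^{-s/N})+Ce^{-s/2}<1 .
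\end{align*}
The function $x\mapsto(\delta+x)/(\delta-x)$ increases on $(-\infty,\delta)$. Thus $\partial_tw_i/w_i>\partial_tw_j/w_j$ on $\Sp$. Since $F_{ij}\ge0$, the claim follows.

\smallskip
\noindent{\bf Step 3.} Let $\Phi$ be the continuous function that equals $0$ on $(-\infty,s-\e]$, equals $1$ on $[s+\e,\infty)$, and is linear in between. We claim that
\begin{equation}\label{gain}
\Pi(t):=\sum_i\Phi(\sigma_i(t))P_i(t)\qquad\text{satisfies}\qquad\Pi(T)\le-c\,\tau^{-2}e^{-\delta\tau}.
\end{equation}

Since $s$ is large, $\Pi(T_1)=0$. By \eqref{good}, $\Pi$ is piecewise $C^1$ on $[T_1,T]$. Let $J(t)=\{i:|\sigma_i(t)-s|<\e\}$. By \eqref{s3} and the antisymmetry of $Q_{ij}$,
\[
\Pi'=\frac1{2\e}\sum_{i\in J}\sigma_i'P_i+\frac12\sum_{i,j}\big(\Phi(\sigma_i)-\Phi(\sigma_j)\big)Q_{ij}.
\]
For $i\in J$ we have $|\sigma_i'|\ge\eta\gg e^{-2\sigma_i}$, so \eqref{s2} gives $\sigma_i'P_i\le-\frac1{2N}a_ib_i(\sigma_i')^2$. In the double sum, the terms with $i,j\notin J$ are nonpositive by Step 2. By \eqref{s3}, the other terms contribute at most $C\sum_{i\in J}a_ib_i$. They can be absorbed, because $(\sigma_i')^2/\e\ge\eta^2/\e=\tau$ for $i\in J$. Therefore
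\begin{equation}\label{mono}
\Pi'\le-\frac1{8N\e}\sum_{i\in J}a_ib_i(\sigma_i')^2\le-\frac\eta{8N\e}\sum_{i\in J}a_ib_i|\sigma_i'|\qquad\text{on }[T_1,T].
\end{equation}

By \eqref{ab}, $e^{-\delta t}a_1(t)$ is decreasing. So for $t\in[T_1,\tau]$,
\[
a_1(t)b_1(t)\ge e^{-\delta(\tau-t)}a_1(\tau)\cdot ce^{-\delta t}\ge ce^{-\delta\tau}.
\]
Since $\sigma_1(T_1)<s-\e$ and $\sigma_1(\tau)>s+\e$, the integral of $|\sigma_1'|$ over $\{t\in[T_1,\tau]:1\in J(t)\}$ is at least $2\e$. Integrating \eqref{mono} now gives \eqref{gain}.

\smallskip
\noindent{\bf Step 4.} It remains to estimate $P_i(T)$ for those $i$ with $\Phi(\sigma_i(T))<1$.

For such $i$ we have $\sigma_i(T)\le s+1$. Hence, at $t=T$,
\[
a_i=b_ie^{2\sigma_i-2T}\le Ce^{-s}\bw_i .
\]
Also $\bw_i^q\le Cg_i\le Ca_i$ and $q-1=2/\delta$, so $\bw_i\le Ce^{-\delta s/2}$. By \eqref{s1} and \eqref{s2},
\[
|P_i(T)|\le C(a_ib_i+e^{-2T}b_i^2)\le Ce^{-s}\bw_i(T)^2\le Ce^{-(\delta+1)\tau}.
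\]
Together with \eqref{sum} and \eqref{gain}, this gives
\[
\cD=\Pi(T)+\sum_i\big(1-\Phi(\sigma_i(T))\big)P_i(T)\le-c\,\tau^{-2}e^{-\delta\tau}+Ce^{-(\delta+1)\tau}.
\]
The right-hand side is negative for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Part (1) of Theorem \ref{th2} follows from Lemmas \ref{upper} and \ref{est}(i). If the singularity is removable, then letting $r\to0$ in \eqref{poh} gives $D(\bu)=0$. If it is not, then Lemmas \ref{small} and \ref{key} give $D(\bu)<0$. This proves (2). By \eqref{sum}--\eqref{s2}, $|\cD|\le C|\bw(t)|^2$ for large $t$, which proves (3). Theorem \ref{th1} is the special case \eqref{F2}.
\end{proof}

\section{Asymptotic behavior of singular solutions}

In this section $F$ is given by \eqref{F2}, and we may assume $\mu_1\ge\mu_2$. Let $(u,v)$ solve \eqref{sys} with $\cD<0$. By Sections 2 and 3, for large $t$ we have $c\le|\bw|\le C$ and
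\begin{equation}\label{avg}
\begin{gathered}
\bw''=\delta^2\bw-\nabla F(\bw)+O(e^{-t}),\\
\tfrac12\big(|\bw'|^2-\delta^2|\bw|^2\big)+F(\bw)=\cD+O(e^{-t}).
\end{gathered}
\end{equation}
Lemma \ref{est} also gives $\beta\bw_i^{p-1}\bw_j^p\le Cg_i\le C\bw_i$ for $i\ne j$. When $p<2$, this recovers the bound of \cite[Theorem 1.4]{CYY}:
\begin{equation}\label{both}
\bw_1,\bw_2\ge c\qquad\text{for large $t$, if }N\ge5 .
\end{equation}

Let $G(\vt):=F(\cos\vt,\sin\vt)$ for $\vt\in[0,\frac\pi2]$. Then $G'(0)=G'(\frac\pi2)=0$, and
\[
G'(\vt)=(\sin\vt\cos\vt)^p\,h(\tan\vt),\qquad h(r):=\mu_2r^{p-1}-\mu_1r^{1-p}-\beta(r-r^{-1}).
\]
Unless $G$ is constant, $G'$ has only finitely many zeros, since $h$ is a finite sum of powers.

\begin{lemma}\label{angle}
If $\beta\ge\beta_*$, then there is a zero $\vt_0$ of $G'$ such that $(\vt-\vt_0)G'(\vt)\le0$ on $[0,\frac\pi2]$. If $\beta<\beta_*$, then $G$ has a strict local minimum in $(0,\frac\pi2)$.
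\end{lemma}

\begin{proof}
If $\beta\ge\beta_*$, then $p\le2$ and $h\le0$ on $[1,\infty)$. For $x>0$,
\[
\frac{h(e^{-x})}{\sinh x}=2\beta-(\mu_1-\mu_2)\frac{\cosh((p-1)x)}{\sinh x}-(\mu_1+\mu_2)\frac{\sinh((p-1)x)}{\sinh x},
\]
and this is nondecreasing in $x$. So there is $r_*\in[0,1]$ with $h\ge0$ on $(0,r_*)$ and $h\le0$ on $(r_*,\infty)$. Take $\vt_0=\arctan r_*$.

If $\beta<\beta_*$, then $h(r)>0$ for some $r>1$. Since $h(r)+h(1/r)\le0$, we have $h(1/r)<0$. Thus $G'$ changes sign from negative to positive.
\end{proof}

The proof of Theorem \ref{th4}(1) uses a weighted form of the Wronskian identity for the two components. For $N=4$, that identity underlies the classification in \cite{CWY}.

\begin{proof}[Proof of Theorem \ref{th4}]
(1) Write $\bw=\rho(\cos\vt,\sin\vt)$. By \eqref{avg},
\begin{equation}\label{polar}
\begin{aligned}
(\rho^2\vt')'&=-\rho^{2p}G'(\vt)+O(e^{-t}),\\
\rho''&=\rho(\vt')^2+\delta^2\rho-2pG(\vt)\rho^q+O(e^{-t}).
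\end{aligned}
\end{equation}
The functions $\vt'$ and $\vt''$ are bounded. With $\vt_0$ from Lemma \ref{angle},
\begin{equation}\label{vir}
\big((\vt-\vt_0)\rho^2\vt'\big)'=\rho^2(\vt')^2+\rho^{2p}|(\vt-\vt_0)G'(\vt)|+O(e^{-t}).
\end{equation}
The left-hand side is the derivative of a bounded function. Hence $(\vt')^2$ and $(\vt-\vt_0)G'(\vt)$ are integrable at infinity. Being uniformly continuous, both tend to zero.

We claim that $\vt$ converges to a zero $\vt_\infty$ of $G'$, and that
\[
\chi(t):=(\vt')^2+|G(\vt)-G(\vt_\infty)|+e^{-t}
\]
is integrable at infinity. If $G$ is constant, then \eqref{polar} gives $\vt'=O(e^{-t})$, and the claim follows. Otherwise $\vt$ converges because $G'$ has finitely many zeros. The function $G$ is analytic near $\vt_\infty$: it is a trigonometric polynomial if $N=4$, and $\vt_\infty\in(0,\frac\pi2)$ by \eqref{both} if $N\ge5$. Thus, for large $t$,
\[
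|G(\vt)-G(\vt_\infty)|\le C|(\vt-\vt_\infty)G'(\vt)|\le C|(\vt-\vt_0)G'(\vt)|,
\]
and the claim follows again.

Let $G_\infty=G(\vt_\infty)$. By \eqref{avg} and \eqref{polar},
\begin{gather*}
\rho''=\delta^2\rho-2pG_\infty\rho^q+O(\chi),\\
E:=\tfrac12\big((\rho')^2-\delta^2\rho^2\big)+G_\infty\rho^{2p}=\cD+O(\chi).
\end{gather*}
Since $\chi\to0$, the point $(\rho,\rho')$ approaches the level set $\{E=\cD,\ \rho>0\}$. As $\cD<0$, this set is either the equilibrium or a closed orbit of the unperturbed equation. In the first case $\rho$ converges to the equilibrium.

In the second case, take smooth coordinates $(E,\varphi)$ near the orbit, with $\varphi\in\R/\mathbb Z$, in which the unperturbed flow is $\varphi'=\nu(E)$. Along our solution,
\[
\varphi'=\nu(E)+O(\chi)=\nu(\cD)+O(\chi),
\]
so $\varphi-\nu(\cD)t$ converges.

In both cases $\rho-\kappa\psi\to0$, where $\kappa=(2pG_\infty)^{-1/(q-1)}$ and $\psi$ is the profile of a Fowler solution. Put $(k,l)=\kappa(\cos\vt_\infty,\sin\vt_\infty)$. Since $G'(\vt_\infty)=0$, we have $\nabla F(k,l)=(k,l)$. Lemma \ref{est}(i) and \eqref{both} complete the proof of (1).

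(2) Radial solutions correspond to solutions of the Hamiltonian system
\begin{equation}\label{ode}
z''=\delta^2z-\nabla F(z).
\end{equation}
In polar coordinates its potential is $G(\vt)\rho^{2p}-\frac12\delta^2\rho^2$. By Lemma \ref{angle}, this has a strict local minimum in $(0,\infty)^2$. So a component of a sublevel set of the energy is an open invariant set whose closure is compact in $\{z_1,z_2>0\}$.

The flow preserves Lebesgue measure. By the Poincar\'e recurrence theorem, this set contains a recurrent orbit with $\vt'(0)\ne0$. Along it, $\vt'\not\to0$ as $t\to\infty$. Since $\vt''$ is bounded, $\vt$ has no limit. Hence $|x|^{-\delta}z(-\log|x|)$ is not asymptotically synchronized.
\end{proof}

\begin{remark}\label{rem}
Let $\beta\ge\beta_*$, and let $(u,v)$ be a positive solution in $\R^N\setminus\{0\}$ that is singular at $0$. It is radial by \cite[Theorem 2.1]{CL}, and $\cD<0$. Conservation of energy gives $c\le\rho\le C$ and $|\vt'|\le C$ on $\R$. Now \eqref{vir} holds on $\R$ with no error term. So $(\vt-\vt_0)\rho^2\vt'$ is bounded and nondecreasing, and $\vt'\in L^2(\R)$. This monotone function therefore vanishes at both ends, and hence identically. By \eqref{vir}, $\vt'\equiv0$, that is, $u/v$ is constant.
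\end{remark}

To prove Theorem \ref{th5}, we show that solutions of the linearized radial system grow more slowly than the error in the averaged system decays. Let $K$ be the compact set of limit points of $\bw(t)$ as $t\to\infty$. The potential $F$ is smooth near $K$: it is a polynomial for $N=3,4$, and \eqref{both} applies for $N\ge5$.

\begin{lemma}\label{spec}
Let $3\le N\le6$ and $\beta<\beta_*$. At every point of $K$, the eigenvalues of $M:=\delta^2I-\nabla^2F$ lie in $[-8,4)$.
\end{lemma}

\begin{proof}
Every point of $K$ has the form $z(0)$, where $z$ is a $C^2_{\rm loc}(\R)$ limit of translates of $\bw$. The function $z$ is a bounded solution of \eqref{ode} with energy $\cD<0$. Since $|z_i'|\le2\delta z_i$, each component is either positive or identically zero.

\smallskip
\noindent{\bf Case 1.} Both components are positive. We first show that
\begin{equation}\label{curv}
f_i(z)\le p\delta^2z_i,\qquad i=1,2 .
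\end{equation}
Define $a_i,b_i,\sigma_i,P_i$ for $z$ as before. The bounds $a_i,b_i\ge cf_i(z)$ and $z_if_i(z)\le Ca_ib_i$ pass to the limit, and
\[
P_i=-\frac12a_ib_i+\frac1{2p}z_if_i(z)=-\frac1Na_ib_i\sigma_i',\qquad P_1+P_2=\cD<0 .
\]
Moreover, $P_1'$ is a positive multiple of $b_1a_2-a_1b_2$, so it has the sign of $\sigma_2-\sigma_1$.

Suppose that $P_1(t_0)>0$. Reversing time if necessary, we may assume $\sigma_2(t_0)\ge\sigma_1(t_0)$. For $t\ge t_0$, as long as $P_1>0$ we have $\sigma_1'<0<\sigma_2'$, and hence $P_1'\ge0$. Therefore $P_1\ge P_1(t_0)$ and $\sigma_1\le\sigma_1(t_0)$ on all of $[t_0,\infty)$. But then $a_1/b_1=e^{2\sigma_1-2t}\to0$, so $P_1\le Ca_1b_1\to0$, a contradiction. Thus $P_1\le0$, and likewise $P_2\le0$. Since $a_ib_i\le\delta^2z_i^2$, this proves \eqref{curv}.

For $\xi=(z_1\zeta_1,z_2\zeta_2)$ we have
\[
\xi\cdot\nabla^2F\,\xi=q\sum_i\mu_iz_i^{2p}\zeta_i^2+\beta z_1^pz_2^p\big((p-1)(\zeta_1+\zeta_2)^2+2\zeta_1\zeta_2\big).
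\]
This lies between $-\sum_iz_if_i\zeta_i^2$ and $q\sum_iz_if_i\zeta_i^2$. By \eqref{curv},
\[
-8\le-(3\delta+2)=\delta^2-qp\delta^2\le M\le\delta^2+p\delta^2 .
\]
For $N=3,4$ the upper bound is at most $3$. For $N=5,6$ we have $\beta<\beta_*\le\mu_2\le q\sqrt{\mu_1\mu_2}$. The quadratic form is then positive definite, so $M<\delta^2\le4$.

\smallskip
\noindent{\bf Case 2.} One component vanishes, say $z_j\equiv0$, and the other is $z_i$. Then $N\le4$. Since the energy is negative, $\mu_iz_i^{2p-2}\le p\delta^2$. The matrix $\nabla^2F$ is diagonal. One entry is $q\mu_iz_i^{2p-2}$. The other is $0$ if $N=3$, and is $\beta z_i^2\le\mu_iz_i^2$ if $N=4$. Hence $-8\le M\le\delta^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
By Lemma \ref{spec} and compactness, there is $\gamma<2$ such that $\|M(\bw(t))+4I\|\le4\gamma$ for large $t$. If $\phi''=M(\bw)\phi$, then
\[
\Big|\frac d{dt}\big(|\phi'|^2+4|\phi|^2\big)\Big|=2\big|\phi'\cdot(M+4I)\phi\big|\le2\gamma\big(|\phi'|^2+4|\phi|^2\big).
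\]
Let $S(t,s)$ be the matrix solution of this linear system with $S(s,s)=0$ and $\partial_tS(s,s)=-I$. Then $\|S(t,s)\|\le Ce^{\gamma|s-t|}$.

Since $w-\bw=O(e^{-t})$ has mean zero, Taylor's formula gives $g=\nabla F(\bw)+O(e^{-2t})$. Consequently, $z=\bw+\phi$ solves \eqref{ode} if and only if
\[
\phi''=M(\bw)\phi+\mathcal R(t,\phi),
\]
where $|\mathcal R(t,0)|\le Ce^{-2t}$ and $|\partial_\phi\mathcal R|\le C|\phi|$ for small $\phi$. As $\gamma<2$, the map
\[
\phi\mapsto\int_t^\infty S(t,s)\,\mathcal R(s,\phi(s))\,ds
\]
is a contraction on the set $\{\phi:|\phi(t)|\le Le^{-2t}\text{ for }t\ge T\}$, with the corresponding weighted norm, if first $L$ and then $T$ are chosen large. Its fixed point gives a solution $z=\bw+O(e^{-2t})$ of \eqref{ode}.

For $N\le4$ we have $\bw_i\ge ce^{-\delta t}\ge ce^{-t}$, and for $N=5,6$ we have \eqref{both}. In either case $z_i=\bw_i(1+O(e^{-t}))>0$ for large $t$. By Lemma \ref{est}(i), the pair $(u_0,v_0)=|x|^{-\delta}z(-\log|x|)$ has the required properties.
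\end{proof}

\section{Proof of Theorem \ref{th3}}

We use a shooting argument. By scaling, we may assume $\mu=1$ and $\beta=-\kappa$ with $0<\kappa<1$. It suffices to find a positive periodic solution, with zero energy, of
\[
z_i''=\delta^2z_i-z_i^q+\kappa z_i^{p-1}z_j^p,\qquad\{i,j\}=\{1,2\}.
\]
Let $s_*^{2p-2}=p\delta^2/(1-\kappa)$. For $s\in(0,s_*)$, take the initial data
\[
z_1(0)=z_2(0)=s,\qquad z_1'(0)=-z_2'(0)=\Big(\delta^2s^2-\frac{1-\kappa}ps^{2p}\Big)^{1/2}.
\]
The energy is zero. Let $[0,T)$ be the maximal interval on which $z_2>0$ and $z_1'>0>z_2'$. Since $\kappa<1$, conservation of energy bounds $z$ and $z'$ there.

\smallskip
\noindent{\bf Step 1.} We have $T<\infty$ and $z_2(T)>0$.

Following \cite{CL}, consider $E:=\frac12\big(\delta^2z_2^2-(z_2')^2\big)-\frac1{2p}z_2^{2p}$. Then
\[
E(0)=-\frac\kappa{2p}s^{2p},\qquad E'=-\kappa z_1^pz_2^{p-1}z_2'>0\quad\text{on }[0,T).
\]
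Since $z_1\ge s$, integration gives
\[
\frac{\delta^2}2z_2^2\ge E\ge\frac\kappa{2p}s^p(s^p-2z_2^p).
\]
So $z_2$ stays away from zero. If $T=\infty$, then $z$ converges to a nonzero equilibrium $z_\infty$. Its energy is $-\delta^2|z_\infty|^2/N<0$, which is impossible.

Thus at least one of $z_1'(T)$ and $z_2'(T)$ vanishes. Define
\[
S_1=\{s:z_1'(T)=0>z_2'(T)\},\qquad S_2=\{s:z_1'(T)>0=z_2'(T)\}.
\]

\smallskip
\noindent{\bf Step 2.} The sets $S_1$ and $S_2$ are open, and $S_1\ne\emptyset$.

If $s\in S_1$, then $z_1''(T)\le0$. Equality would give $z_1'''(T)=\kappa p(z_1z_2)^{p-1}z_2'<0$, and then $z_1'<0$ just before $T$, which is false. So $z_1''(T)<0$, and $S_1$ is open by continuous dependence. In the same way $z_2''(T)>0$ for $s\in S_2$, and $S_2$ is open.

As $s\to s_*$ we have $z'(0)\to0$ and $z_i''(0)\to(1-p)\delta^2s_*<0$ for $i=1,2$. Hence $s\in S_1$ when $s$ is close to $s_*$.

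\smallskip
\noindent{\bf Step 3.} Small values of $s$ do not belong to $S_1$.

As $s\to0$, we have $z/s\to(e^{\delta t},e^{-\delta t})$ in $C^1_{\rm loc}$. Therefore $T\to\infty$, and $E'/s^{2p}\to\kappa\delta$ locally uniformly. Since $E$ is increasing,
\begin{equation}\label{blow}
E(T)/s^{2p}\to\infty .
\end{equation}
On $[0,T]$, put $a=\delta z_1+z_1'\ge\delta z_1$ and $b=\delta z_2-z_2'\ge\delta z_2$. Because $p\le2$ and $z_1\ge z_2$, we have $z_1^{p-1}z_2^p\le z_1z_2^{2p-2}$. Hence
\[
a'\le(\delta+\delta^{-1}z_2^{2p-2})a,\qquad b'\le(-\delta+\delta^{-1}z_2^{2p-2})b .
\]
Since $z_2\le s$ is small, the second inequality gives $z_2\le Cse^{-\delta t/2}$. So $\int_0^Tz_2^{2p-2}\le C$, and the two inequalities yield $\delta^2z_1z_2\le ab\le Cs^2$, with $C$ independent of $s$.

If $s\in S_1$, then $z_1''(T)\le0$ forces $z_1(T)^{q-1}\ge\delta^2$. Thus $z_2(T)\le Cs^2$, and $E(T)\le Cs^4\le Cs^{2p}$. For small $s$ this contradicts \eqref{blow}.

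\smallskip
Since $(0,s_*)$ is connected, some $s$ lies in neither $S_1$ nor $S_2$. For this $s$ we have $z'(T)=0$. By uniqueness,
\[
z(T+t)=z(T-t),\qquad(z_1,z_2)(-t)=(z_2,z_1)(t).
\]
So $z$ is positive and $4T$-periodic. The pair $(u,v)=|x|^{-\delta}z(-\log|x|)$ satisfies the stated bounds, and $D(u,v)=0$ because $z$ has zero energy. \qed

\end{document}
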